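# C-Planarity of Overlapping Clusterings: Linear Time and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athenstädt and Cornelsen proved that clustered planarity with overlapping clusters is in P when all clusters are connected. We solve this problem in time $O(N\cdot\min\{b,2^p\})$, where $N$ is the input size, $b$ is the largest number of blocks sharing a vertex, and $p$ is the largest number of clusters sharing a cut vertex. The time is thus linear for 2-connected graphs, for graphs of bounded degree, and for unions of any fixed number of partitions. In general, the problem is linear-time equivalent to a set containment problem, and a run time of $2^{o(p)}N^{2-\varepsilon}$ would refute the Hitting Set Conjecture. A single disconnected cluster makes the problem NP-hard, even if that cluster is contained in all others.

## 1 Introduction

An *overlapping clustered graph* is a graph $G=(V,E)$ together with an arbitrary family $\mathcal C$ of subsets of $V$, the *clusters*. Following Didimo et al. [10], it is *clustered planar* if one can draw the vertices as distinct points, each edge $e$ as a curve $R(e)$, and each cluster $C$ as a closed topological disk $R(C)$, subject to three conditions for all $X,Y\in E\cup\mathcal C$:

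- (i) The vertices in $R(X)$ are exactly those of $X$.
- (ii) If $X\subseteq Y$, then $R(X)\subseteq R(Y)$.
- (iii) Each component of $R(X)\cap R(Y)$ contains a vertex.

For *hierarchical* clusterings, in which any two clusters are nested or disjoint, this is the c-planarity problem of Feng et al. [11]. It can be decided in linear time if the clusters are connected [7, 8]. Fulek and Tóth [12] gave a polynomial-time algorithm that needs no connectivity, and Bläsius et al. [5] gave a quadratic one.

With overlaps, the problem is NP-hard even for the union of two partitions [3, 4]. Athenstädt and Cornelsen [3] showed that it is in P if every cluster is connected. Their algorithm tries the possible roots of a BC-tree and of SPQR-trees. Already for 2-connected graphs, it tests matrices of total size $O(|V|\sum_C|C|)$ for each of $O(|V|)$ roots, which is a cubic bound. They obtain linear time for the union of two partitions, provided that the complements of the clusters are connected as well. We know of no later improvement of either result.

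**Contribution:** We determine the time needed for connected clusters. Sect. 3 gives a linear-time algorithm for 2-connected graphs. Sect. 4 reduces the general case, in linear time, to a set containment problem. This yields the bound $O(N\cdot\min\{b,2^p\})$, which is never worse than quadratic. It is linear for any fixed number of partitions, with no condition on complements. Sect. 5 gives the converse reduction, and with it a conditional quadratic lower bound. Finally, Sect. 6 shows that the polynomial cases of [3] and [12] cannot be combined unless P = NP: the problem is NP-hard with one disconnected cluster that overlaps no other cluster.

Several ingredients come from [3]: the labels inside, outside and border, the order they force at a P-node (see also [2]), the sets of external vertices, and the insertion of blocks into free faces. Lemma 8 is a version of their Lemma 3, with a new proof, and Theorem 2 refines their Theorem 4. Coupling flips by parity constraints is a standard device (see, e.g., [5]). The main new steps are to examine each cluster only on a subtree of its own size, and to find the outer face and the root block without trying candidates.

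## 2 Preliminaries

Input graphs are simple, clusters are given as lists of vertices, and $N=|V|+|E|+\sum_{C\in\mathcal C}|C|$. Run times refer to the word RAM. A *$C$-cycle* is a simple cycle of the induced subgraph $G[C]$. An *embedding* is an embedding in the oriented sphere. A *plane embedding* also has a designated outer face.

### 2.1 C-Planarity

We use the terminology of [3]. The pair $(G,\mathcal C)$ is *c-connected* if every $G[C]$ is connected. A plane embedding is *c-planar* if, for every cluster $C$, no $C$-cycle encloses a vertex of $V\setminus C$. The pair is *c-planar* if edges can be added to $G$ so that it becomes c-connected and has a c-planar embedding.

A c-connected instance is therefore c-planar if and only if $G$ itself has a c-planar embedding. For such instances, this is equivalent to clustered planarity [10]. By deleting the added edges, it follows that every c-planar instance is clustered planar.

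If $G$ is planar, all graphs $G[C]$ can be built in total time $O(N)$. Orient $G$ with outdegrees at most five, and scan the outgoing edges of the vertices of each cluster.

### 2.2 BC-Trees

The *blocks* of a connected graph are its bridges and its maximal 2-connected subgraphs. The *BC-tree* joins each cut vertex $v$ to each block $H$ containing it. The *branch* $G(v,H)$ is the subgraph induced by $v$ and the component of $G-v$ that contains $H-v$.

### 2.3 SPQR-Trees

Let $H$ be a 2-connected planar graph. We use its unrooted SPQR-tree $T$, which has linear size and can be computed in linear time [9, 13]. The leaves are the edges of $H$. Each inner node $\mu$ has a *skeleton* $\mathrm{skel}(\mu)$ on a subset of $V(H)$. It is a simple cycle (S-node), a bundle of at least three parallel edges (P-node), or a simple 3-connected graph (R-node). Adjacent nodes are never both S-nodes or both P-nodes. The skeleton of a leaf is its edge. The nodes whose skeletons contain a given vertex form a subtree.

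A tree edge splits $E(H)$ into two *sides*. They share exactly two vertices, the *poles*. Each tree edge at an inner node $\mu$ is represented by an edge $e$ of $\mathrm{skel}(\mu)$ between its poles, and $\exp(e)$ denotes the side facing away from $\mu$.

The embeddings of $H$ correspond to independent choices of embeddings of the skeletons. Given an embedding, the edges $e$ of $\mathrm{skel}(\mu)$ can be thickened to disks $\Delta_e$ that meet only at poles, such that $\exp(e)$ lies in the interior of $\Delta_e$ except for its poles.

For a 2-connected subgraph $K$, let $T_K$ be the smallest subtree containing the leaves $E(K)$. For an inner node $\mu\in T_K$, let $K_\mu$ consist of the skeleton edges $e$ for which $\exp(e)$ meets $E(K)$. Any two edges of $K$ lie on a common cycle, so the same holds for $K_\mu$. Also, for $e\in K_\mu$, the part of $K$ in $\exp(e)$ is connected and contains both poles. This gives two facts about faces.

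- **(F1)** The faces of $K$ that lie in no single $\Delta_e$ *correspond* bijectively to the faces of $K_\mu$. Their boundaries arise by replacing each skeleton edge $e$ with a path in $\exp(e)$.
- **(F2)** Let $e$ and $e'$ represent the same edge of $T_K$ in two skeletons, both directed from one pole $s$ to the other pole $t$. Exactly two faces of $K$ have boundary edges on both sides of this tree edge. One corresponds to the faces left of $e$ and right of $e'$. The other corresponds to the faces right of $e$ and left of $e'$.

S- and R-nodes have degree at least three in $T_K$, and P-nodes are nonadjacent. Hence $T_K$ and the graphs $K_\mu$ have total size $O(|E(K)|)$.

### 2.4 PC-Trees

Consider a family of subsets of a set with at least three elements. In linear time, one can test whether some linear order makes all of them intervals [6].

The same holds for cyclic orders. If a feasible cyclic order exists, a *PC-tree* representing all of them can be computed in linear time [15]. Its leaves are the elements, and each inner node has one of two types. A *permutable* node has degree at least four and may have any rotation. A *reversible* node has degree at least three and a rotation that is fixed up to reversal. The feasible cyclic orders are exactly the resulting orders of the leaves.

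## 3 Linear Time on 2-Connected Graphs

We solve a slightly more general problem, which Sect. 4 applies to every block. A *patch instance* consists of:

- a 2-connected planar graph $H$,
- a list of 2-connected subgraphs $K$, called *patches*, each with a set $K_{\mathrm{ext}}\subseteq V(K)$, and
- a set $M\subseteq V(H)$.

Its size is $|E(H)|+\sum_K|E(K)|$. A *solution* is a plane embedding of $H$ with $M$ on the outer face such that, for each patch $K$, the outer face of $K$ contains all edges not in $K$ and has $K_{\mathrm{ext}}$ on its boundary.

A patch $K=H$ can be dropped after adding $K_{\mathrm{ext}}$ to $M$. In this section we therefore assume that all patches are proper subgraphs.

We first ignore the outer face. An embedding is *valid* if each patch $K$ has a face $F_K$ that contains all edges not in $K$ and has $K_{\mathrm{ext}}$ on its boundary. This face is unique. We say that $K$ *covers* a face $f$ of $H$ if $f\not\subseteq F_K$, or equivalently, if the boundary of $f$ lies in $K$. A face is *free* if no patch covers it. A solution is thus a valid embedding together with a free face incident to all of $M$.

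### 3.1 Arrows and Exits

Fix a patch $K$. A side of an edge of $T_K$ is *inside* if it is contained in $E(K)$ and is incident to no vertex of $K_{\mathrm{ext}}$ other than the poles. Otherwise it is *border*. An edge $e$ of $K_\mu$ gets the label of $\exp(e)$. The remaining edges of $\mathrm{skel}(\mu)$ are *outside*.

On an edge $\{\mu,\nu\}$ of $T_K$, we draw a *$K$-arrow* $\mu\to\nu$ if the side of $\mu$ is inside. Let $U_K$ be the set of nodes of $T_K$ with no outgoing $K$-arrow.

**Lemma 1.**
1. *If $\mu\to\nu$ is a $K$-arrow, then every node of $T$ on the side of $\mu$ has an outgoing $K$-arrow directed towards $\nu$.*
2. *$U_K$ induces a nonempty subtree and contains only inner nodes of $T$.*
3. *For $\mu\in U_K$, the border edges of $\mathrm{skel}(\mu)$ are exactly those representing edges of this subtree.*

*Proof.* Let $A'$ be a side contained in an inside side $A$. Its tree edge belongs to $T_K$. A non-pole vertex of $A'$ has all its edges in $A'$, so it is a non-pole vertex of $A$. Hence $A'$ is inside, which proves (1).

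As $K\neq H$, no tree edge has $K$-arrows in both directions. Following $K$-arrows therefore leads to a node of $U_K$. Every leaf of $T_K$ has an outgoing $K$-arrow. By (1), a node between two nodes of $U_K$ has none. This proves (2).

An edge between two nodes of $U_K$ has no $K$-arrow, so both its sides are border. If $\nu\in T_K\setminus U_K$ is adjacent to $\mu\in U_K$, then by (1) its outgoing $K$-arrow points to $\mu$. This proves (3). ∎

Let $\mu\in U_K$, and let $\mathrm{skel}(\mu)$ be embedded. An *exit* of $K$ at $\mu$ is a face of $K_\mu$ that contains all outside edges, and whose boundary contains all border edges and all vertices of $K_{\mathrm{ext}}\cap V(K_\mu)$. Exits at adjacent nodes *match* if, in the notation of (F2), one is left of its edge and the other is right of its edge.

**Lemma 2.** *An embedding is valid if and only if, for each patch $K$, exits can be chosen at all nodes of $U_K$ such that exits at adjacent nodes match. The chosen exits then correspond to $F_K$.*

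*Proof.* Let the embedding be valid and let $\mu\in U_K$. If $F_K$ were contained in some $\Delta_e$, then $\exp(e)$ would contain all edges not in $K$ and all vertices of $K_{\mathrm{ext}}$. The opposite side would be inside, contrary to $\mu\in U_K$. By (F1), $F_K$ thus corresponds to a face of $K_\mu$.

This face contains the outside edges and is incident to the required vertices. If $e$ is border, then $\exp(e)$ has an edge in $F_K$ or a non-pole vertex on the boundary of $F_K$. So $F_K$ enters $\Delta_e$, and $e$ lies on the corresponding face of $K_\mu$. Hence this face is an exit. These exits match by (F2).

Conversely, by (F2) and Lemma 1(2), matching exits all correspond to one face $F$ of $K$. By Lemma 1(3), each edge of $H$ lies in $\exp(e)$ for an inside or outside edge $e$ at some node of $U_K$. For an edge not in $K$, the edge $e$ is outside, so the edge lies in $F$. For a vertex $x\in K_{\mathrm{ext}}$, take an edge of $K$ at $x$. Then $e$ is inside, so $x$ is an end of $e$ and lies on the exit. Hence $F=F_K$. ∎

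**Lemma 3.** *At a P- or R-node $\mu\in U_K$, the patch $K$ has at most one exit. A P-node $\mu\in U_K$ without outside edges has at least two border edges.*

*Proof.* An outside edge determines the exit, so assume there is none. Since $K\ne H$, there is a border edge $e$. The side opposite to $\exp(e)$ is border as well. Hence there is a second border edge, or a vertex of $K_{\mathrm{ext}}$ in the skeleton that is not an end of $e$. At a P-node only the former is possible. In both types of skeleton, the two faces at $e$ share only $e$ and its ends. So at most one of them is an exit. ∎

### 3.2 Modeling by Parity Equations

We now test the condition of Lemma 2 for all patches together.

**Computing the Labels.** Root $T$ arbitrarily, count the leaves below each node, and prepare constant-time lowest common ancestor queries [14]. To build $T_K$, find the lowest common ancestor of $E(K)$. Then climb from each leaf in $E(K)$ until this ancestor or a visited node is reached.

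Assign each vertex of $K_{\mathrm{ext}}$ to one incident edge of $K$. One traversal of $T_K$ counts, for each side, its edges in $K$ and its assigned vertices. Ancestor tests let us discount the two poles. A side is inside if and only if all its edges were counted and no assigned vertex remains. Thus labels, arrows and $U_K$ take time $O(|E(K)|)$.

**Handling S-nodes.** For an S-node $\mu\in U_K$, we have $K_\mu=\mathrm{skel}(\mu)$, and both faces are exits. One Boolean variable for the pair $(\mu,K)$ selects an exit.

**Handling R-nodes.** Each R-node gets one variable, which selects one of the two mirror embeddings of its skeleton. Neither the existence of an exit nor its boundary depends on this choice.

For reference embeddings of the skeletons, a single bucket sort gives the rotations of all graphs $K_\mu$. A face of $K_\mu$ contains an outside edge if and only if, at one of its corners, the rotation of the skeleton has a further edge. So the exit can be found in time $O(|E(K_\mu)|)$. We reject if some $K$ with $\mu\in U_K$ has none. Otherwise, the side of a border edge on which the exit lies is given by the variable of $\mu$ or by its negation.

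**Handling P-nodes.** For a P-node $\mu\in U_K$, let $I$, $B$ and $O$ be the sets of inside, border and outside edges. We reject if $|B|>2$. Otherwise, an exit exists if and only if the cyclic order has the form

$$\text{at most one border edge},\quad I,\quad\text{at most one border edge},\quad O.$$

By Lemma 3, $|B|=2$ if $O=\emptyset$. The order therefore has this form if and only if the sets

$$I,\qquad I\cup\{e\}\ \ (e\in B),\qquad I\cup B \tag{1}$$

are cyclic intervals. We build one PC-tree for $\mu$ from the sets (1) of all patches $K$ with $\mu\in U_K$, and reject if there is no feasible order. Each reversible node gets a variable.

Fix $K$ and $e\in B$. If $O\ne\emptyset$, put $X=(I\cup B)\setminus\{e\}$ and $Y=O$. Otherwise put $X=I$ and $Y=B\setminus\{e\}$. Both sets are nonempty. Every feasible order reads $e,X,Y$ or $e,Y,X$, and the exit lies on the side of $e$ facing $Y$.

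Choose $x\in X$ and $y\in Y$, and let $z$ be the median of $e,x,y$ in the PC-tree. Suppose that $z$ is permutable. Take a leaf $u$ in a fourth branch at $z$; by symmetry, let $u\in X$. Then some feasible order contains $e,x,y,u$ in this sequence, a contradiction. Hence $z$ is reversible, and the side of the exit is given by the variable of $z$ or by its negation. We find $z$ by ancestor queries. The sign can be read from the positions of $e,x,y$ in a reference order.

**Matching the Exits.** Each edge of each subtree $U_K$ now gives one equation of the form $\xi\oplus\eta=c$. By Lemma 2, a valid embedding exists if and only if this system is solvable. A solution of the system yields such an embedding, with arbitrary rotations at the permutable nodes. The system has linear size and is solved by a graph search. We have shown the following.

**Lemma 4.** *In linear time, one can find a valid embedding or decide that none exists.*

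### 3.3 Choosing the Outer Face

If $|M|\ge2$, add a new vertex adjacent to all of $M$. The new graph is 2-connected. It has a valid embedding if and only if the given instance has a solution. Indeed, the new vertex can be placed in the outer face of a solution. Conversely, deleting it from a valid embedding leaves a face that lies in every $F_K$ and is incident to all of $M$. So a planarity test and Lemma 4 settle this case.

Now let $|M|\le1$. An arbitrary valid embedding is not sufficient here. For example, take four internally disjoint $s$-$t$-paths $P_1,\dots,P_4$ with the patches $P_1\cup P_2\cup P_3$ and $P_2\cup P_3\cup P_4$. Every embedding is valid, but a free face exists only if $P_1$ and $P_4$ are neighbors.

If $M=\{v\}$, we first add $v$ to $K_{\mathrm{ext}}$ for every patch $K$ containing $v$. This does not change the solutions.

A node is *central* if its skeleton contains $M$ and it has no outgoing arrow for any patch. By Lemma 1(1), the central nodes form a subtree. A central node that lies in $T_K$ also lies in $U_K$.

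A central P-node $\mu$ is *linear* if its skeleton edges have a linear order with the following property: for each $K$ with $\mu\in T_K$, the edges of $K_\mu$ form an interval, and each border edge is first or last in this interval. Equivalently, $|B|\le 2$ and the sets (1) are intervals for all these patches. Hence all linear P-nodes can be found in linear total time.

**Lemma 5.** *Let $\mu$ be a linear P-node. In every solution, some face of $\mathrm{skel}(\mu)$ corresponds to a free face of $H$.*

*Proof.* Suppose not. Then the boundary of the outer face lies in $\exp(e_0)$ for a single skeleton edge $e_0$. As the outer face is free, $e_0$ is inside for no patch.

Let $e_0,e_1,\dots,e_d$, with $d\ge2$, be the cyclic order of the skeleton edges in the solution. Call the face between two consecutive edges a *gap*, and identify it with the corresponding face of $H$. Every gap is covered by some patch $K$. Then both edges of the gap belong to $K_\mu$, and the gap is not the exit of $K$.

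Let $\lambda$ be an order showing that $\mu$ is linear. Whenever $K_\mu$ contains $e_0$, this edge is border and hence an end of the interval $K_\mu$ in $\lambda$. So for every patch, all edges of $K_\mu-e_0$ lie on the same side of $e_0$ in $\lambda$. Applied to the gaps $e_ie_{i+1}$ for $1\le i<d$, this shows that $e_1,\dots,e_d$ all lie on the same side. We may thus assume that $e_0$ is first in $\lambda$.

Let $K$ cover the gap $e_0e_1$, and let $K'$ cover the gap $e_de_0$. Both $K_\mu$ and $K'_\mu$ are prefixes of $\lambda$. By symmetry, assume $K'_\mu\subseteq K_\mu$, so that $e_d\in K_\mu$. The exit of $K$ is incident to $e_0$ and is not the gap $e_0e_1$. Hence it is the gap $e_de_0$. It follows that $K$ has no outside edges, and by Lemma 3 its border edges are $e_0$ and $e_d$. Thus $e_d$ is last in $\lambda$.

Now the prefix $K'_\mu$ contains $e_d$ and therefore all edges. The same argument for $K'$ shows that $e_1$ is last in $\lambda$. This contradicts $d\ge2$. ∎

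**Lemma 6.** *Let an instance with $|M|\le1$ have a solution. Apply the first of the following rules that is applicable.*

- *(a) If a tree edge has arrows in both directions, add its poles to $M$.*
- *(b) If there is exactly one central node and it is an S-node, add two vertices of its skeleton to $M$.*
- *(c) If there is a linear P-node, add the two vertices of its skeleton to $M$.*

*The resulting instance has a solution. If no rule is applicable, then every valid embedding has a free face incident to all of $M$.*

*Proof.* Fix a solution, and let $c$ be the cycle bounding its outer face. No patch contains $c$. So for every arrow $\mu\to\nu$, the cycle $c$ has an edge on the side of $\nu$. In case (a), it has edges on both sides and hence contains both poles. From now on, assume that no tree edge has arrows in both directions.

We claim that $T_c$ contains a central node. Start at a leaf of $T_c$ whose edge contains $M$, and follow arrows. A step along a $K$-arrow $\mu\to\nu$ stays in $T_c$, because $T_c$ has a leaf on the side of $\nu$. The skeleton also continues to contain $M$. To see this, let $M=\{v\}$ with $v\in\mathrm{skel}(\mu)$. Then $v$ is incident to the side of $\mu$, so $v\in V(K)$ and hence $v\in K_{\mathrm{ext}}$. As this side is inside, $v$ is a pole and belongs to $\mathrm{skel}(\nu)$. The walk never turns back, so it ends at a central node $\mu\in T_c$.

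If $\mu$ is an S-node, then $c$ visits every vertex of its skeleton, and all neighbors of $\mu$ lie in $T_c$. This settles case (b). Case (c) follows from Lemma 5, by making the free face found there the outer face.

Assume that no rule is applicable. If $\mu$ is an S-node, it has a central neighbor, which we take as $\mu$ instead. So we may assume that $\mu$ is not an S-node. It is not a P-node either. Otherwise, the gap corresponding to the outer face would lie in all exits at $\mu$, and cutting the cyclic order there would show that $\mu$ is linear.

If $\mu$ is a leaf, its edge contains $M$ and lies in no patch. Its two faces are then free in every valid embedding.

If $\mu$ is an R-node, let $\varphi$ be the face of its skeleton that corresponds to the outer face. Then $\varphi$ is incident to all of $M$ and lies in the exit of each $K$ with $\mu\in T_K$. By Lemma 3, this holds in both embeddings of the skeleton. By Lemma 2, in no valid embedding does one of these patches cover the face corresponding to $\varphi$. Every other patch lies in a single set $\exp(e)$ and cannot cover that face either. ∎

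If a rule is applicable, we are back in the case $|M|\ge2$. Otherwise, we compute one valid embedding and search it for a free face incident to all of $M$. The faces covered by $K$ are found in time $O(|E(K)|)$ by counting the edges of $K$ on each face incident to one of them. This proves the following theorem.

**Theorem 1.** *In linear time, one can find a solution of a patch instance or decide that none exists.*

## 4 From Blocks to Arbitrary Graphs

Let $(G,\mathcal C)$ be c-connected and let $G$ be planar. Components of $G$ can be drawn side by side, so we assume that $G$ is connected and has an edge. We discard clusters with at most one vertex and clusters equal to $V$, as they impose no condition.

For a cut vertex $v$ of a block $H$, let
$$S(v,H)=\{C\in\mathcal C;\ C\text{ contains all vertices of }G(v,H)\}.$$
All these sets can be listed in time $O(N)$. For a cluster $C$, consider the edges $\{v,H\}$ of the BC-tree for which $H$ has an edge of $G[C]$ at $v$. They form a subtree of size $O(|C|)$, and they include all pairs with $C\in S(v,H)$. One traversal of this subtree counts the edges of $G[C]$ in each of the corresponding branches. We compare each count with the precomputed number of all edges in the branch.

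### 4.1 Choosing the Root

Call a node of the BC-tree *good* if it appears on the outer face of some c-planar embedding. For a block, this means that one of its edges does.

**Lemma 7.** *In time $O(N)$, one can find a node of the BC-tree that is good whenever $(G,\mathcal C)$ is c-planar.*

*Proof.* Direct the edge $\{v,H\}$ towards $v$ if $S(v,H)\ne\emptyset$, and towards $H$ otherwise. We claim that the head of an edge is good whenever some node on the side of its tail is good. Let $G_1=G(v,H)$ and $G_2=G-(V(G_1)\setminus\{v\})$.

First let $C\in S(v,H)$. A good node on the side of $H$ gives a c-planar embedding with an edge of $G_1$ on the outer face. Since $C\neq V$, some vertex of $G_2-v$ is not in $C$. It lies in the outer face of $G_1$. The outer boundary of $G$ is therefore not contained in $G_1$. It has edges of both $G_1$ and $G_2$, so it contains $v$.

Now let $S(v,H)=\emptyset$. A good node on the side of $v$ gives a c-planar embedding with $v$ or an edge of $G_2$ on the outer face. In both cases, $v$ is on the outer face of $G_1$. Hence some face $f$ of $G$ lies in the outer face of $G_1$ and is incident to an edge of $H$ at $v$. A $C$-cycle enclosing $f$ would have to lie in $G_2$. It would then enclose all of $G_1-v$, and it would contain or enclose $v$. This would give $C\in S(v,H)$. So no $C$-cycle encloses $f$, and the embedding remains c-planar when $f$ is made the outer face. This proves the claim.

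Suppose that some node has two outgoing edges, with heads $y$ and $y'$. Then we return $y$. A good node lies on the tail side of at least one of the two edges, so $y$ or $y'$ is good. If $y'$ is good, then so is $y$, by the claim. If no node has two outgoing edges, all edges are directed towards a unique sink, which we return. ∎

### 4.2 Combining the Blocks

Root the BC-tree at the node from Lemma 7. For each 2-connected block $H$, we define a patch instance.

- The patches *of a cluster* $C$ are the 2-connected blocks of $G[C]$ that lie in $H$.
- For a patch $K$ of $C$, the set $K_{\mathrm{ext}}$ consists of the child cut vertices $v\in V(K)$ of $H$ that have a child block $H'$ with $C\notin S(v,H')$.
- $M$ consists of the parent cut vertex of $H$, if there is one, and is empty otherwise.

These instances can be built in total time $O(N)$. For $K_{\mathrm{ext}}$, we count the child blocks $H'$ of $v$ with $C\in S(v,H')$ and compare with the number of all child blocks of $v$.

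For a face $f$ of a plane embedding of a block $H$, let $\mathrm{cov}(f)$ be empty if $f$ is the outer face. Otherwise, let it be the set of clusters that contain all vertices of $f$. A bridge has only an outer face.

In a solution, the inner faces of a patch are faces of $H$. They are the faces it *covers*, and we now use this term also for a patch equal to $H$. In a solution, the following are thus equivalent: $C\in\mathrm{cov}(f)$; a patch of $C$ covers $f$; a $C$-cycle of $H$ encloses $f$.

**Lemma 8** (cf. [3, Lemma 3])**.** *Let $\mathcal R$ be a set of patches with $v\in K_{\mathrm{ext}}$ for all $K\in\mathcal R$. If some solution has a face at $v$ that no patch of $\mathcal R$ covers, then every solution has such a face.*

*Proof.* Let $Z(\cdot)$ denote the cycle space over $\mathbb F_2$, and put
$$W_0=\sum_{K\in\mathcal R}Z(K-v),\qquad W_1=Z(H-v)\cap\sum_{K\in\mathcal R}Z(K).$$
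Fix a solution. The boundaries of its inner faces form a basis of $Z(H)$, and those covered by $K$ span $Z(K)$. The sum of a set of inner faces avoids $v$ if and only if the set contains all faces at $v$ or none of them.

Since $v\in K_{\mathrm{ext}}$, each $K\in\mathcal R$ leaves some face at $v$ uncovered. So $Z(K-v)$ is spanned by the faces that are covered by $K$ and not incident to $v$. Hence $W_0$ is spanned by the faces that are covered by $\mathcal R$ and not incident to $v$.

If some face at $v$ is not covered by $\mathcal R$, then $W_1$ is spanned by the same faces. Otherwise, the sum of all faces at $v$ lies in $W_1\setminus W_0$. The desired face therefore exists if and only if $W_0=W_1$. This equation does not depend on the solution. ∎

**Theorem 2.** *If one of the patch instances has no solution, then $(G,\mathcal C)$ is not c-planar. Otherwise, fix an arbitrary solution for each. Then $(G,\mathcal C)$ is c-planar if and only if the following holds.*

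$(*)$ *For each block $H$, each child cut vertex $v$ of $H$, and each child block $H'$ of $v$, some face $f$ of $H$ at $v$ satisfies $\mathrm{cov}(f)\subseteq S(v,H')$.*

*Proof.* Assume $(*)$. We assemble $G$ bottom-up. Each branch $G(v,H')$ has $v$ on its outer face, and we insert it at $v$ into the face given by $(*)$, so that it encloses nothing else. If the root is a cut vertex, its branches are placed side by side.

Let a $C$-cycle in a block $H$ enclose a vertex $w$. If $w\in V(H)$, then $w$ belongs to the patch of $C$ that contains the cycle, so $w\in C$. Otherwise, $w$ lies in a branch $G(v,H')$ that was inserted into a face $f$ of $H$ enclosed by the cycle. Then $C\in\mathrm{cov}(f)\subseteq S(v,H')$, and again $w\in C$. The embedding is therefore c-planar.

Conversely, let $(G,\mathcal C)$ be c-planar. By Lemma 7, there is a c-planar embedding with the root on the outer face. Condition $(*)$ is trivial for bridges. We show that the restriction of the embedding to a 2-connected block $H$ is a solution satisfying $(*)$.

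The parent cut vertex is on the outer face of $H$, by the position of the root. Let $K$ be a patch of $C$, and suppose that an edge of $H$ lies in an inner face of $K$. Since $H$ is 2-connected, this edge lies on a path that joins two distinct vertices of $K$ and is otherwise disjoint from $K$. The path runs in the same inner face, so all its vertices are in $C$. This contradicts the maximality of the block $K$ of $G[C]$.

For $v$ and $H'$ as in $(*)$, the graph $G(v,H')-v$ lies in one face $f$ of $H$ at $v$. By c-planarity, $\mathrm{cov}(f)\subseteq S(v,H')$. If $K$ is a patch of a cluster $C\notin S(v,H')$, then $f$ lies in the outer face of $K$. So the conditions on the sets $K_{\mathrm{ext}}$ hold as well.

It remains to pass to the fixed solution. For this, apply Lemma 8 to the patches that contain $v$ and belong to clusters not in $S(v,H')$. ∎

### 4.3 The Run Time

Condition $(*)$ is an instance of the following problem.

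> **Containment.** Given two lists $\mathcal A$ and $\mathcal B$ of sets, does every $B\in\mathcal B$ contain some $A\in\mathcal A$?

The size of an instance is the number of sets plus the sum of their cardinalities. Elements are integers of magnitude linear in this size.

For a cut vertex $v$ with parent block $H$, let $\mathcal A_v$ list the sets $\mathrm{cov}(f)$ of the faces of $H$ at $v$. Let $\mathcal B_v$ list the sets $S(v,H')$ of the child blocks of $v$. Denote the size of this instance by $N_v$.

The faces covered by a patch $K$ have total length at most $2|E(K)|$. Hence $\sum_vN_v=O(N)$, and all lists can be written down in time $O(N)$. To merge them into one instance, replace each set $X$ listed at $v$ by $\{v\}\cup\{(v,C);\ C\in X\}$. Only pairs with $v\in C$ occur, so there are $O(N)$ elements. Theorems 1 and 2 now give the following.

**Theorem 3.** *C-planarity of c-connected overlapping clustered graphs reduces to Containment in linear time.*

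Let $b$ be the largest number of blocks sharing a vertex. Let $p$ be the largest number of clusters sharing a cut vertex, with $p=0$ if there is no cut vertex.

**Corollary 1.** *For a c-connected overlapping clustered graph, one can find a c-planar embedding or decide that none exists in time $O(N\cdot\min\{b,2^p\})$. The time is $O(N)$ in each of the following cases.*

1. *$G$ is 2-connected or has bounded degree.*
2. *$\mathcal C$ is the union of a bounded number of partitions.*
3. *$\mathcal C$ is given as the union of two hierarchical clusterings.*

*Proof.* Remove duplicates from all lists $\mathcal B_v$ by radix sort, in total time $O(N)$. At most $\min\{b,2^p\}$ sets remain in each list. Each of them is tested in time $O(N_v)$ by marking its elements and scanning $\mathcal A_v$. This also finds the faces needed for the embedding. The general bound and cases 1 and 2 follow.

In case 3, let $\mathcal C=\mathcal C_1\cup\mathcal C_2$. The clusters of $\mathcal C_i$ that contain $v$ form a chain. Each set in $\mathcal A_v$ or $\mathcal B_v$ is closed under passing to larger clusters. So $A\subseteq B$ if and only if $|A\cap\mathcal C_i|\le|B\cap\mathcal C_i|$ for $i=1,2$. For each $j\le N_v$, store a set $A\in\mathcal A_v$ that minimizes $|A\cap\mathcal C_2|$ subject to $|A\cap\mathcal C_1|\le j$. This table takes time $O(N_v)$ and answers each test with one lookup. ∎

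## 5 A Lower Bound for C-Connected Clusterings

For $d\ge3$, the *frame* $\Phi_d$ consists of a cycle $r_1a_1r_2a_2\dots r_da_d$ and two vertices $h$ and $z$, each adjacent to all $r_i$. Indices are taken modulo $d$. The frame is a subdivision of a 3-connected planar graph, so its embedding is unique up to reflection. The faces at $h$ are $f_i=hr_ia_ir_{i+1}$ for $i=1,\dots,d$.

**Theorem 4.** *Containment reduces in linear time to c-planarity of c-connected overlapping clustered graphs. The two problems are thus linear-time equivalent.*

*Proof.* The case $\mathcal A=\emptyset$ is trivial. By repeating sets, we may assume $\mathcal A=(A_1,\dots,A_d)$ with $d\ge3$. Take $\Phi_d$ and attach a leaf $w_B$ to $h$ for each $B\in\mathcal B$. For each element $u$, create the connected cluster
$$C_u=\{h\}\ \cup\bigcup_{i:\,u\in A_i}\{r_i,a_i,r_{i+1}\}\ \cup\ \{w_B;\ u\in B\}.$$
This instance has linear size.

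In a c-planar embedding, each leaf $w_B$ lies in some face $f_i$. For $u\in A_i$, the boundary of $f_i$ is a $C_u$-cycle separating $w_B$ from $z$. As $z\notin C_u$, the cycle encloses $w_B$, and so $u\in B$. Hence $A_i\subseteq B$.

Conversely, draw $\Phi_d$ with $z$ on the outer face, and put each $w_B$ into a face $f_i$ with $A_i\subseteq B$. A $C_u$-cycle is either the whole cycle $r_1a_1\dots r_da_d$ or a subpath of it closed through $h$. It encloses exactly those faces $f_i$ whose vertex $a_i$ it contains, and these satisfy $u\in A_i$. So all enclosed vertices belong to $C_u$. ∎

In the Hitting Set problem, one is given two lists of $n$ subsets of a universe $U$. The question is whether some set of the first list intersects every set of the second. The *Hitting Set Conjecture* of Abboud et al. [1] states that there is no $\varepsilon>0$ such that, for every $c\ge1$, the instances with $|U|=c\log n$ can be solved in time $O(n^{2-\varepsilon})$.

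**Corollary 2.** *Assume the Hitting Set Conjecture. Then there is no $\varepsilon>0$ such that c-planarity of c-connected overlapping clustered graphs can be tested in time $2^{o(p)}N^{2-\varepsilon}$. In particular, neither $O(N^{2-\varepsilon})$ nor $O(b^{1-\varepsilon}N)$ is possible.*

*Proof.* Let $\mathcal B$ consist of the complements of the sets in the first list, and let $\mathcal A$ be the second list. A hitting set exists if and only if $(\mathcal A,\mathcal B)$ is a no-instance of Containment. Theorem 4 gives a clustered graph with $N=O(cn\log n)$ and $p\le c\log n$. For every fixed $c$, the assumed run time would be $n^{2-\varepsilon+o(1)}$. ∎

## 6 One Disconnected Cluster

The hardness proof in [3, 4] places no bound on the number of disconnected clusters. Using the frame again, we show that one is enough.

**Theorem 5.** *C-planarity is NP-complete, and clustered planarity is NP-hard, even if $G$ is connected, exactly one cluster $D$ is disconnected, and $D$ is contained in every other cluster.*

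*Proof.* C-planarity is in NP, with the added edges and the embedding as a certificate.

Satisfiability is NP-complete for formulas in which each variable occurs at most three times [16]. We remove tautological clauses and repeated literals, eliminate pure literals, and rename literals. Then each variable occurs once negated and once or twice unnegated, always in distinct clauses. Let the variables be $1,\dots,n$, where we may assume $n\ge2$.

*The construction.* Start with $\Phi_{3n}$. For each $i\not\equiv1\pmod3$, replace the edge $hr_i$ by an edge $q_ir_i$, where $q_i$ is a new vertex. For each clause $j$, add a vertex $d_j$ adjacent to $h$ and to two new leaves $x_j$ and $y_j$. This is the graph $G$. Let $D$ consist of $h$, all $q_i$ and all $d_j$. Identifying the vertices of $D$ gives $\Phi_{3n}$ with the leaves $x_j,y_j$ attached to $h$.

Variable $t$ *owns* the faces $f_{3t-2}$, $f_{3t-1}$ and $f_{3t}$. Each leaf $w\in\{x_j,y_j\}$ gets a list $L(w)$ of face indices. An occurrence of $t$ in clause $j$ contributes one index to each of the two lists:

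| Occurrence of $t$ | Index in $L(x_j)$ | Index in $L(y_j)$ |
|---|---|---|
| negated | $3t-2$ | $3t$ |
| first unnegated | $3t-2$ | $3t-1$ |
| second unnegated | $3t-1$ | $3t$ |

The clusters are $D$ and, for each of these leaves $w$,
$$C_w=V\setminus\big(\{z,w\}\cup\{a_i;\ i\in L(w)\}\big).$$
Each $C_w$ contains $D$. It misses at most one vertex of the path $r_{3t-2}a_{3t-2}\dots r_{3t+1}$ for each $t$, and both ends of this path are adjacent to $h$. Hence $G[C_w]$ is connected.

Since c-planar instances are clustered planar, the next two implications prove both assertions.

*If the formula is satisfiable, then the instance is c-planar.* Select a true literal in each clause. Draw $\Phi_{3n}$ with $z$ on the outer face. Attach $x_j$ and $y_j$ to $h$ inside the faces $f_i$ and $f_{i'}$ that the table gives for the selected occurrence. If $f_{3t-1}$ receives two leaves, put the $y$-leaf next to the edge $hr_{3t-1}$.

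No variable is selected with both signs. So for each clause $j$, the edges from $h$ to $x_j,r_{i+1},\dots,r_{i'},y_j$ are consecutive around $h$, and these groups of edges are pairwise disjoint. Split each group off to a new vertex $d_j$ adjacent to $h$. Then, for each $k\not\equiv1\pmod3$, subdivide the former edge $hr_k$ by $q_k$.

The result is a plane supergraph $G^+$ of $G$ on the same vertices, in which $D$ induces a tree. Every $a_i$ shares a face with $z$, and each leaf $w$ shares a face with some $a_i$ with $i\in L(w)$. So $V\setminus C_w$ lies in the outer face of $G^+[C_w]$, and the embedding is c-planar.

*If the instance is clustered planar, then the formula is satisfiable.* By (i)–(iii), the disk $R(D)$ contains $G[D]$, meets each edge with one end in $D$ in an initial segment, and avoids all other edges. Contracting it to a point gives a drawing of $\Phi_{3n}$ in which each leaf $w\in\{x_j,y_j\}$ lies in some face $f_i$.

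We have $i\in L(w)$. Otherwise, $R(C_w)$ would contain $R(D)$ and the edges bounding $f_i$. It would then separate $w$ from $z$, although both lie in the connected complement of this disk.

Next, consider two vertex-disjoint paths whose inner vertices are in $D$ and whose ends are not. They cross $R(D)$ in disjoint arcs, so their end edges cannot alternate around $R(D)$. Apply this to the paths $x_jd_jy_j$ and $r_{3t-2}hr_{3t+1}$. It shows that $x_j$ and $y_j$ lie in faces owned by the same variable. Each list has at most one index per variable, so the two leaves select one occurrence in clause $j$.

Suppose that clause $j$ selects the negated occurrence of $t$, and that clause $k$ selects an unnegated one. Then a leaf $w\in\{x_k,y_k\}$ lies in $f_{3t-1}$. The edges to $r_{3t-2},x_j,w,y_j$ leave $R(D)$ in this cyclic order. So the disjoint paths $x_jd_jy_j$ and $r_{3t-2}hd_kw$ alternate, a contradiction. The selected literals are therefore consistent, and they satisfy every clause. ∎
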